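\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rs}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ran}{\operatorname{ran}}

\newtheoremstyle{theorem}
     {11pt}
     {11pt}
     {}
     {}
     {\bfseries}
     {}
     {.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}

\theoremstyle{theorem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{ex}[lemma]{Example}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}

\title{Normality of uniform box products of compact spaces}
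\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact space $X$, let $U(X)$ be its countable power with the topology of uniform convergence. Williams asked in 2001 whether $U(X)$ is always normal, and Bell asked this for $X=\omega_1+1$. It is known that $U(X)$ is normal when $X$ is a Corson compactum. We answer both questions in the negative and determine exactly when $U(X)$ is normal: Bandlow's condition, which characterizes Corson compacta when it holds on a club of countable sets, has to hold on a stationary set. We also prove that $U(X)$ is paracompact only if $X$ is metrizable, and that an uncountable uniform power of $X$ is normal only if $X$ is metrizable. All results are in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact Hausdorff space $X$ and an infinite cardinal $\kappa$, let $U_\kappa(X)$ be the set ${}^\kappa X$ with the topology of uniform convergence with respect to the unique uniformity of $X$. We write $U(X)$ for $U_\omega(X)$. This topology lies between the Tychonoff topology and the box topology, and $U_\kappa(X)$ is called a \emph{uniform box product} or a \emph{uniform power} of $X$. It is metrizable whenever $X$ is.

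At the 2001 Prague Topological Symposium, Williams proposed a version of the box product problem for this topology (see \cite{bell-box,hs-unif,nyikos}). He asked whether uniform box products of compacta are paracompact, or at least normal. Hankins showed that they need not be paracompact (see \cite{nyikos}). The question of normality, and a test case for it, are recorded as open in \cite{hs-unif}.

\begin{ques}\label{williams}
(Williams) Is $U(X)$ normal for every compact space $X$?
\end{ques}

\begin{ques}\label{bell}
(Bell, \cite{bell-game}) Is $U(\omega_1+1)$ normal?
\end{ques}

The earlier results on normality of $U(X)$ that we know of are all positive. Bell proved that $U(X)$ is normal when $X$ is the one-point compactification of a discrete space or the countable power of such a space \cite{bell-box,bell-game}. For this purpose she introduced proximal spaces, and Clontz and Gruenhage \cite{clontz-gruenhage} identified the compact proximal spaces as the Corson compacta. The strongest result so far is due to Hern\'andez-Guti\'errez and Szeptycki.

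\begin{thm}\cite{hs-unif}\label{corsoncase}
If $X$ is a Corson compactum, then $U(X)$ is proximal. In particular, $U(X)$ is collectionwise normal and countably paracompact.
\end{thm}

A single counterexample to Question \ref{williams} turns out to be easy to give (Example \ref{cube}). Our aim is to decide the question for every compact space. Call a countable set $N\subset X\cup C(X)$ \emph{faithful} if the functions in $N$ separate the points of $\cl{N\cap X}$. A theorem of Bandlow \cite{bandlow}, stated by him in terms of elementary submodels, says that $X$ is a Corson compactum exactly when the faithful sets contain a club. We say that $X$ is \emph{stationarily Corson} if the faithful sets form a stationary set; the definition is spelled out in the next section. Our main result is the following.

\begin{thm}\label{main}
For a compact space $X$ the following are equivalent.
\begin{itemize}
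\item[(a)] $U(X)$ is normal.
\item[(b)] $U(X)$ is collectionwise normal and countably paracompact.
\item[(c)] $X$ is stationarily Corson.
\end{itemize}
\end{thm}

It follows that $U(X)$ is not normal if $X$ is not Fr\'echet-Urysohn, or if $X$ is non-metrizable and either separable or linearly ordered. So both questions have negative answers. In the other direction, Theorem \ref{main} gives normality for some compacta that are not covered by Theorem \ref{corsoncase} (Example \ref{ladder}).

The plan for proving non-normality has a parallel in the work of Hern\'andez-Guti\'errez and Szeptycki on Wijsman hyperspaces \cite{hs-wijsman}. They take two disjoint closed chains that each distance functional eventually fails to tell apart. Given open sets around the chains, they stabilize the relevant finite sets of functionals by pressing down, and then assemble a finite set that lies in both open sets. Here the members of $C(X)$ take the place of the distance functionals, and we index by a tree of finite sequences instead of an ordinal. Pressing down becomes a closing-off argument along a branch, and the point common to the two open sets is a function with finite range. We borrow from Michael \cite{michael} and Morita \cite{morita} the idea of testing a space against a countable power of a discrete space. The positive half of Theorem \ref{main} follows the pattern of the proofs of normality of $\Sigma$-products and of proximal spaces \cite{bell-game}.

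In the last section we show that paracompactness of $U(X)$, and normality of an uncountable uniform power of $X$, are both equivalent to metrizability of $X$.

\section{Preliminaries}

Our reference for general topology is \cite{eng}. Throughout, $X$ is a non-empty compact Hausdorff space and $C(X)$ is the set of its continuous real-valued functions. An \emph{entourage} is an open symmetric neighborhood of the diagonal $\Delta$. For any set $I$, let $U_I(X)$ be ${}^IX$ with the uniformity of uniform convergence. The basic neighborhoods of $x\in U_I(X)$ are the sets
$$
E[x]=\{y\in{}^IX:\pair{x(i),y(i)}\in E\textrm{ for all }i\in I\},
$$
where $E$ is an entourage. For a finite $\Phi\subset C(X)$ and $a,b\in X$, let $\rho_\Phi(a,b)$ be the largest of the numbers $|f(a)-f(b)|$ with $f\in\Phi$, or $0$ if $\Phi=\emptyset$. Setting $\rho_\Phi(x,y)=\sup_{i\in I}\rho_\Phi(x(i),y(i))$ gives a continuous pseudometric on $U_I(X)$.

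If $I$ is the disjoint union of $J$ and $J'$, then $U_I(X)=U_J(X)\times U_{J'}(X)$. So for infinite $\kappa$ the space $U_\kappa(X)$ is homeomorphic to its own square and contains a closed copy of $U(X)$. An element $z$ of $U_{\omega\times I}(X)$ will be regarded as the sequence of its \emph{rows} $z_j=z(j,\cdot)\in U_I(X)$. Spaces $C(\Omega,Y)$ of continuous maps between compact spaces carry the topology of uniform convergence. We collect some standard facts.

\begin{lemma}\label{basic}
Let $K$ be a non-empty closed subset of $X$.
\begin{itemize}
\item[(a)] If $\F\subset C(X)$ separates the points of $K$, then the pseudometrics $\rho_\Phi$ with $\Phi\in[\F]^{<\omega}$ generate the uniformities of $K$ and of $U_I(K)$.
\item[(b)] $U_I(K)$ is complete, and it is a closed subspace of $U_I(X)$.
\item[(c)] If $\Omega$ is infinite, compact and metrizable, then $C(\Omega,K)$ embeds in $U(X)$ as a closed subspace.
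\item[(d)] For each $x\in U_I(X)$, the set of all $z\in U_{\omega\times I}(X)$ whose rows converge to $x$ in $U_I(X)$ is closed.
\end{itemize}
\end{lemma}

Item (a) follows from compactness of $K\times K$. For (c), restriction to a countable dense subset of $\Omega$ is a uniform embedding of the complete space $C(\Omega,K)$. Items (b) and (d) are the usual statements about uniform limits.

An \emph{operation} for $X$ is a function $F$ that assigns a countable subset of $X\cup C(X)$ to each finite subset of $X\cup C(X)$. A set $N\subset X\cup C(X)$ is \emph{$F$-closed} if $F(e)\subset N$ for all finite $e\subset N$. Then $X$ is \emph{stationarily Corson} if for every operation $F$ there is a countable $F$-closed set that is faithful. From Bandlow's theorem we only need the easy half.

\begin{lemma}\label{corson}
If $X$ is a Corson compactum, there is an operation $F$ such that all countable $F$-closed sets are faithful. In particular, $X$ is stationarily Corson.
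\end{lemma}
\begin{proof}
View $X$ as a subspace of a $\Sigma$-product of real lines. Let $F(e)$ consist of the projections to those coordinates at which some point of $e\cap X$ is not zero. If $N$ is $F$-closed, then all points of $\cl{N\cap X}$ vanish at each coordinate whose projection is not in $N$. So $N$ is faithful. For the last statement, close under $F$ and a given operation simultaneously.
\end{proof}

\section{Normality of uniform powers}

We begin with the implication from (a) to (c) in Theorem \ref{main}. The first step is to extract a convergent sequence from normality. Its proof shows the method in its simplest form.

\begin{lemma}\label{sequence}
If $X$ is infinite and $U(X)$ is normal, then $X$ contains a non-trivial convergent sequence.
\end{lemma}
\begin{proof}
Choose a set $D=\{d_i:i<\omega\}\subset X$ and a point $p\in\cl{D}\setminus D$. Suppose that no sequence in $D$ converges to $p$. We work in $U_{\omega\times\omega}(X)$. In this proof all sequences $b\in{}^\omega\omega$ and $s\in{}^{k+1}\omega$ are assumed to begin with $0$. Define
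$$
y_b(j,m)=\begin{cases} d_{b(j)}, & \textrm{if }m=b(j+1),\\ p, & \textrm{otherwise.}\end{cases}
$$
Let $\B$ be the set of all the $y_b$, and let $\A$ be the set of all $z$ whose rows converge in $U(X)$ to the constant function $p$. Then $\A$ is closed by Lemma \ref{basic}(d), and $\A\cap\B=\emptyset$ by our supposition.

To see that $\B$ is closed, let $\B_s=\{y_b:s\subset b\}$ for $s\in{}^{k+1}\omega$. Take $f\in C(X)$ with $f(p)=0$ and $f(d_{s(k)})=1$. Row $k$ shows that the sets $\B_{s\cat m}$, $m<\omega$, are at mutual $\rho_{\{f\}}$-distance at least $1$. So a point in the closure of $\B_s$ is in the closure of some $\B_{s\cat m}$. Therefore, given $z\in\cl{\B}$, there is $b$ such that $z\in\cl{\B_{b\restriction(k+1)}}$ for all $k$. All members of $\B_{b\restriction(k+2)}$ have the same row $k$ as $y_b$, so $z=y_b$.

Now let $U\supset\A$ and $V\supset\B$ be open. For $s\in{}^{k+1}\omega$, let $x_s$ have the rows $j<k$ that are common to the members of $\B_s$, and let its other rows be constantly $p$. Since $x_s\in\A$, there is a neighborhood $W_s$ of $p$ with the following property: $U$ contains every $z$ that agrees with $x_s$ on the rows $j<k$ and takes values in $W_s$ on the rows $j\geq k$. Define $b$ recursively so that
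$$
d_{b(l)}\in W_{b\restriction(k+1)}\quad\textrm{whenever }k<l.
$$
Let $E$ be an entourage with $E[y_b]\subset V$. By compactness there are $k<l$ with $\pair{d_{b(k)},d_{b(l)}}\in E$. Let $z$ be obtained from $y_b$ by changing the value at $\pair{k,b(k+1)}$ to $d_{b(l)}$. Then $z\in V$. The rows $j\geq k$ of $z$ take values in $W_{b\restriction(k+1)}$, so also $z\in U$. This contradicts normality.
\end{proof}

The next three lemmas are stated for an arbitrary infinite cardinal $\kappa$, because they will be used again in Section \ref{sectpara}. The notation ${}^\omega\Lambda$ refers to the Tychonoff power of the set $\Lambda$ with the discrete topology.

\begin{lemma}\label{baire}
If $X$ is infinite, $U_\kappa(X)$ is normal and $|\Lambda|\leq2^\kappa$, then $U_\kappa(X)\times{}^\omega\Lambda$ is normal.
\end{lemma}
\begin{proof}
Since $U(X)$ is normal, Lemma \ref{sequence} gives points $p_j\neq p$ that converge to $p$. Consider the closed set of all $z\in U_{\omega\times\kappa}(X)$ such that $z_j$ takes values in $\{p_j,p\}$ for each $j$. Every entourage contains all but finitely many of the pairs $\pair{p_j,p}$, and any finitely many of these pairs are omitted by some entourage. So this closed set is the Tychonoff product of countably many discrete spaces of size $2^\kappa$. Hence $U_\kappa(X)\times{}^\omega\Lambda$ is homeomorphic to a closed subspace of $U_\kappa(X)\times U_{\omega\times\kappa}(X)$, which is homeomorphic to $U_\kappa(X)$.
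\end{proof}

\begin{lemma}\label{frechet}
Let $X$ be infinite and let $U_\kappa(X)$ be normal. If $A\subset U_\kappa(X)$, $|A|\leq2^\kappa$ and $x\in\cl{A}$, then some sequence in $A$ converges to $x$.
\end{lemma}
\begin{proof}
The space $U_{\omega\times\kappa}(X)\times{}^\omega A$ is normal by Lemma \ref{baire}. Its subsets
\begin{align*}
\A&=\{\pair{z,c}:\textrm{the rows of }z\textrm{ converge to }x\},\\
\B&=\{\pair{z,c}:z_j=c(j)\textrm{ for all }j<\omega\}
\end{align*}
are closed. A point of $\A\cap\B$ gives the required sequence, so it suffices to show that any open sets $U\supset\A$ and $V\supset\B$ intersect.

For $s\in{}^kA$, fix $c_s\in{}^\omega A$ extending $s$, and let $x_s$ have rows $s(0),\ldots,s(k-1),x,x,\ldots$. Since $\pair{x_s,c_s}\in\A$, there is an entourage $E_s$ with $E_s[x_s]\times\{c_s\}\subset U$. Recursively choose
$$
c(j)\in A\cap\bigcap\{E_{c\restriction k}[x]:k\leq j\},
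$$
and let $z$ have rows $c(0),c(1),\ldots$. For each $k$ we have $z\in E_{c\restriction k}[x_{c\restriction k}]$, so $\pair{z,c_{c\restriction k}}\in U$. These points converge to $\pair{z,c}\in\B$, so all but finitely many of them are in $V$.
\end{proof}

\begin{lemma}\label{monolithic}
Let $X$ be infinite, let $U_\kappa(X)$ be normal and let $D\subset X$ be non-empty.
\begin{itemize}
\item[(a)] If $|D|\leq\kappa$, then $\cl{D}$ is metrizable.
\item[(b)] If $|D|\leq2^\kappa$, then every point of $\cl{D}$ is the limit of a sequence in $D$.
\end{itemize}
\end{lemma}
\begin{proof}
For (b), apply Lemma \ref{frechet} to constant functions.

For (a), write $D\times D=\{\pair{a_i,b_i}:i<\kappa\}$ and let $x(i)=a_i$. Given an entourage $E$, let $x_E(i)=b_i$ if $\pair{a_i,b_i}\in E$, and $x_E(i)=a_i$ otherwise. There are at most $2^\kappa$ such functions, and $x_E\in E[x]$. By Lemma \ref{frechet} there are entourages $E_n$ such that the functions $x_{E_n}$ converge to $x$. So for each entourage $G$ there is $n$ with $E_n\cap D^2\subset G$. As $E_n$ is open, this gives $E_n\cap\cl{D}^2\subset\cl{G}$. Thus the uniformity of $\cl{D}$ has a countable base.
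\end{proof}

From now on let $\Omega=(\omega+1)\times{}^\omega2$, and for $j\leq\omega$ let $\Omega_j=[j,\omega]\times{}^\omega2$. We will have to parametrize a decreasing chain of compacta together with its limit.

\begin{lemma}\label{param}
Let $R_0\supset R_1\supset\ldots$ be non-empty compact metrizable spaces, and let $R_\omega=\bigcap_{j<\omega}R_j$. There is a continuous $y:\Omega\to R_0$ such that $y[\Omega_j]=R_j$ for all $j\leq\omega$.
\end{lemma}
\begin{proof}
Let $g:{}^\omega2\to R_0$ be a continuous surjection. For $j\leq\omega$, let $T_j$ be the tree of finite initial segments of members of $g^{-1}[R_j]$. For $\xi\in{}^\omega2$ define $r_j(\xi)\in{}^\omega2$ recursively: $r_j(\xi)(n)=\xi(n)$ if $(r_j(\xi)\rs n)\cat\xi(n)\in T_j$, and $r_j(\xi)(n)=1-\xi(n)$ otherwise. Then $r_j$ is a retraction onto $g^{-1}[R_j]$. The sequence $r_j(\xi)\rs n$ depends only on $\xi\rs n$ and on $T_j\cap{}^{\leq n}2$. By compactness, the latter set equals $T_\omega\cap{}^{\leq n}2$ for all large $j$. Hence $y(j,\xi)=g(r_j(\xi))$ is continuous, and it maps $\{j\}\times{}^\omega2$ onto $R_j$.
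\end{proof}

The last lemma is the tool for the implication from (c) to (b).

\begin{lemma}\label{cover}
Let $X$ be stationarily Corson, and let $\I$ be a family of subsets of $U(X)$ such that
\begin{itemize}
\item[(i)] every point has a neighborhood in $\I$, and
\item[(ii)] a set is in $\I$ if and only if all of its countable subsets are in $\I$.
\end{itemize}
Then $U(X)$ has a locally finite cover by closed members of $\I$.
\end{lemma}
\begin{proof}
By (ii), $\I$ is closed under taking subsets. Call a set \emph{small} if it is the union of a locally finite family of closed members of $\I$. The union of a locally finite family of small sets is small. Suppose that $U(X)$ is not small.

By Stone's theorem, for each finite $\Phi\subset C(X)$ and each $\epsilon>0$, the space $U(X)$ has a locally finite closed cover by sets of $\rho_\Phi$-diameter at most $\epsilon$. So a closed set that is not small has a closed subset of $\rho_\Phi$-diameter at most $\epsilon$ that is not small. Thus we can recursively choose closed sets $W_\sigma$, for $\sigma\in{}^{<\omega}C(X)$, such that
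\begin{itemize}
\item $W_\emptyset=U(X)$, and $W_\tau\subset W_\sigma$ whenever $\sigma\subset\tau$,
\item $W_\sigma$ is not small and has $\rho_{\ran\sigma}$-diameter at most $2^{-|\sigma|}$.
\end{itemize}
Since $W_\sigma\notin\I$, there is a countable $S_\sigma\subset W_\sigma$ with $S_\sigma\notin\I$. Note that $S_\sigma\neq\emptyset$.

Let $F(e)$ consist of the zero function and all points $x(n)$, where $n<\omega$, $x\in S_\sigma$ and $\sigma\in{}^{<\omega}(e\cap C(X))$. Take a countable faithful $F$-closed set $N$. Let $K=\cl{N\cap X}$, write $N\cap C(X)=\{f_k:k<\omega\}$, and let $\sigma_k=\pair{f_0,\ldots,f_{k-1}}$. Then
$$
\bigcup\{S_{\sigma_j}:j\geq k\}\subset W_{\sigma_k}\cap U(K).
$$
By Lemma \ref{basic}(a) and (b), the sets on the left form a Cauchy filter base in $U(K)$, which converges to some $z$. A neighborhood of $z$ that belongs to $\I$ then contains some $S_{\sigma_k}$. This is a contradiction.
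\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Clearly (b) implies (a). Assume (c), and let $\{H_i:i\in I\}$ be a discrete family of closed subsets of $U(X)$. The sets that meet at most one $H_i$ form a family as in Lemma \ref{cover}. Let $\C$ be a locally finite closed cover by such sets. Then the sets
$$
U(X)\setminus\bigcup\{C\in\C:C\cap H_i=\emptyset\}\qquad(i\in I)
$$
are pairwise disjoint open neighborhoods of the $H_i$. So $U(X)$ is collectionwise normal. Next let $\{O_n:n<\omega\}$ be an increasing open cover. Apply Lemma \ref{cover} to the sets that are contained in some $O_n$, and call the resulting cover $\C'$. The closed sets $\bigcup\{C\in\C':C\subset O_n\}$ shrink the $O_n$ and cover $U(X)$. By \cite[5.2.2]{eng}, $U(X)$ is countably paracompact, and (b) holds.

It remains to prove that (a) implies (c). By Lemma \ref{corson} we may assume that $X$ is infinite. Fix an operation $F$. We look for a countable faithful $F$-closed set.

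We first reduce to a set of size $\cont$. By Lemma \ref{monolithic}(a), the closure of each countable subset of $X$ has size at most $\cont$. So a recursion of length $\omega_1$ produces an $F$-closed set $\Lambda\subset X\cup C(X)$ with $|\Lambda|\leq\cont$ such that
\begin{itemize}
\item $Y=\Lambda\cap X$ is non-empty and contains the closure of each of its countable subsets, and
\item $\F=\Lambda\cap C(X)$ separates the points of $Y$.
\end{itemize}
By Lemma \ref{monolithic}(b), $Y$ is closed in $X$. Fix $p\in Y$. Since $C(\Omega,Y^2)$ may be identified with $C(\Omega\times2,Y)$, Lemmas \ref{basic}(c) and \ref{baire} show that
$$
Z=C(\Omega,Y^2)\times{}^\omega\Lambda
$$
is normal.

Each $c\in{}^\omega\Lambda$ will code a countable $F$-closed set and a decreasing chain of compacta. For $s\in{}^{<\omega}\Lambda$, let $N_s\subset\Lambda$ be the smallest $F$-closed set containing $\ran s\cup\{p\}$. It is countable, so we can write $N_s\cap C(X)$ as an increasing union of finite sets $\Psi(s,i)$, $i<\omega$. For $c\in{}^\omega\Lambda$ and $j<\omega$, define
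\begin{align*}
N_c&=\bigcup\{N_{c\restriction k}:k<\omega\},\\
\Phi_j(c)&=\bigcup\{\Psi(c\rs k,j):k\leq j\},\\
P_j(c)&=\{\pair{a,b}\in(N_c\cap X)^2:\rho_{\Phi_j(c)}(a,b)<2^{-j}\}.
\end{align*}
The set $N_c$ is countable and $F$-closed. The finite set $\Phi_j(c)$ depends only on $c\rs j$, and these sets increase to $N_c\cap C(X)$. Let $R_j(c)\subset Y^2$ be the closure of $P_j(c)$. These compacta decrease, contain $\pair{p,p}$, and are metrizable by Lemma \ref{monolithic}(a). Let $R_\omega(c)$ be their intersection.

\vskip6pt
\noindent$(\ast)$ $R_\omega(c)$ is the set of all pairs of points of $\cl{N_c\cap X}$ that no function in $N_c$ separates.
\vskip6pt

Indeed, $\rho_{\Phi_j(c)}\leq2^{-j}$ on $R_j(c)$, which gives one inclusion. Conversely, such a pair lies both in the open set where $\rho_{\Phi_j(c)}<2^{-j}$ and in the closure of $(N_c\cap X)^2$. So it lies in $R_j(c)$ for every $j$.

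Now consider the sets
\begin{align*}
\A&=\{\pair{y,c}\in Z:y[\Omega_\omega]\subset\Delta\},\\
\B&=\{\pair{y,c}\in Z:R_j(c)\subset y[\Omega_j]\textrm{ for all }j<\omega\}.
\end{align*}
The set $\A$ is closed. To check that $\B$ is closed, let $\pair{y,c}\notin\B$. Since the sets $y[\Omega_j]$ are compact, there are $j<\omega$ and $w\in P_j(c)\setminus y[\Omega_j]$. Take $k\geq j$ such that both coordinates of $w$ are in $N_{c\restriction k}$. Then $w\in P_j(c')$ for all $c'$ extending $c\rs k$, and $w\notin y'[\Omega_j]$ for all $y'$ close enough to $y$. So a neighborhood of $\pair{y,c}$ misses $\B$.

If $\pair{y,c}\in\A\cap\B$, then by compactness
$$
R_\omega(c)\subset\bigcap_{j<\omega}y[\Omega_j]=y[\Omega_\omega]\subset\Delta.
$$
By $(\ast)$ this says that $N_c$ is faithful, which is what we want. As $Z$ is normal, it is therefore enough to show that any two open sets $U\supset\A$ and $V\supset\B$ intersect.

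For $s\in{}^{<\omega}\Lambda$, let $c_s\in{}^\omega\Lambda$ be $s$ followed by the constant sequence $p$. For a finite clopen partition $\Pa$ of $\Omega$, let $L_\Pa$ be the set of maps from $\Omega$ to $Y^2$ that are constant on each piece of $\Pa$. This set is homeomorphic to a finite power of $Y^2$, so it is compact. For $f\in\F$, let $O_f$ be the open set of all $y\in C(\Omega,Y^2)$ such that $f$ separates the two coordinates of some pair in $y[\Omega_\omega]$. Since $\A\subset U$ and $\F$ separates the points of $Y$, the sets $O_f$ cover the compact set $\{y\in L_\Pa:\pair{y,c_s}\notin U\}$. Hence there is a finite $\Theta(s,\Pa)\subset\F$ with the following property.

\vskip6pt
\noindent$(\ast\ast)$ If $y\in L_\Pa$ and $y\notin O_f$ for all $f\in\Theta(s,\Pa)$, then $\pair{y,c_s}\in U$.
\vskip6pt

There are only countably many finite clopen partitions of $\Omega$. So by bookkeeping we can construct $c\in{}^\omega\Lambda$ such that
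$$
\Theta(c\rs k,\Pa)\subset\ran c\quad\textrm{for all }k<\omega\textrm{ and all }\Pa.
$$
By Lemma \ref{param} there is $y\in C(\Omega,Y^2)$ with $y[\Omega_j]=R_j(c)$ for all $j\leq\omega$. Then $\pair{y,c}\in\B\subset V$. So there are $k<\omega$ and an entourage $G$ of $Y^2$ such that $\pair{y',c'}\in V$ whenever $y'\in G[y]$ and $c'$ extends $c\rs k$. Put $s=c\rs k$.

Choose a finite clopen partition $\Pa$ of $\Omega$ such that $\pair{y(\xi),y(\eta)}\in G$ whenever $\xi$ and $\eta$ lie in the same piece. From each $P\in\Pa$ pick a point $\xi_P$, taking it in $\Omega_\omega$ if $P$ meets $\Omega_\omega$. Let $y'\in L_\Pa$ have the value $y(\xi_P)$ on $P$. We check that $\pair{y',c_s}\in U\cap V$.

Since $y'\in G[y]$, we have $\pair{y',c_s}\in V$. By the choice of the points $\xi_P$, we have $y'[\Omega_\omega]\subset y[\Omega_\omega]=R_\omega(c)$. Since $\Theta(s,\Pa)\subset N_c$, property $(\ast)$ shows that $y'\notin O_f$ for all $f\in\Theta(s,\Pa)$. Then $(\ast\ast)$ gives $\pair{y',c_s}\in U$, and the proof is complete.
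\end{proof}

Condition (c) is usually easy to test. We draw two consequences from it.

\begin{coro}\label{necessary}
If $U(X)$ is normal, then $X$ is Fr\'echet-Urysohn and all separable closed subspaces of $X$ are metrizable.
\end{coro}
\begin{proof}
The second statement is contained in Lemma \ref{monolithic}(a). For the first, let $A\subset X$ and $p\in\cl{A}$. Let $F(e)$ contain $p$, the zero function and, for each $n<\omega$, a point $a\in A$ with $\rho_{e\cap C(X)}(p,a)<2^{-n}$. Let $N$ be countable, faithful and $F$-closed, and write $N\cap C(X)=\{f_n:n<\omega\}$. Choose $a_n\in A\cap N$ with $\rho_{\{f_0,\ldots,f_n\}}(p,a_n)<2^{-n}$. By Lemma \ref{basic}(a), the points $a_n$ converge to $p$.
\end{proof}

\begin{coro}\label{lines}
If $X$ is separable or linearly ordered, then $U(X)$ is normal if and only if $X$ is metrizable.
\end{coro}
\begin{proof}
Only the case of a linearly ordered $X$ with $U(X)$ normal needs an argument. For $f\in C(X)$ and $n<\omega$, fix a finite cover of $X$ by open intervals or rays on which $f$ oscillates by less than $2^{-n}$. Let $T(f,n)\subset X$ be the set of their endpoints. Let $F(e)$ contain $\min X$, $\max X$, the sets $T(f,n)$ for all $f\in e$ and $n<\omega$, and a point of each non-empty interval $(a,b)$ with $a,b\in e$. Take a countable faithful $F$-closed $N$. The set $K=\cl{N\cap X}$ is metrizable, so it suffices to show that $K=X$.

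Otherwise there are $a<b$ in $K$ such that $(a,b)$ is non-empty and misses $K$. Choose $f\in N$ and $n$ with $|f(a)-f(b)|>2^{-n}$. A member of the corresponding cover that contains $a$ does not contain $b$, so its right endpoint lies in $(a,b]\cap N$. This endpoint must be $b$, so $b\in N$. Symmetrically, $a\in N$. But then $N$ meets $(a,b)$, a contradiction.
\end{proof}

In particular, $U(X)$ is not normal when $X$ is $\omega_1+1$, $\beta\omega$ or the double arrow space. This answers Questions \ref{williams} and \ref{bell}. Nor is it normal when $X$ is an Aronszajn continuum, although in that case $U(X)$ is first countable by \cite{hs-unif}. For Cantor cubes the failure of normality can be seen directly.

\begin{ex}\label{cube}
The space $U({}^{\omega_1}2)$ is homeomorphic to the Tychonoff product of $\omega_1$ discrete spaces of size $\cont$.
\end{ex}
\begin{proof}
Send $x$ to the function $\alpha\mapsto\{n<\omega:x(n)(\alpha)=1\}$. This is a bijection onto the set of functions from $\omega_1$ to the power set of $\omega$. Agreement of all terms of two sequences on a finite set of coordinates corresponds to agreement of their images on that set.
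\end{proof}

This product is not normal by a classical theorem of Stone \cite{stone}.

We now show that the word ``stationarily'' cannot be dropped from Theorem \ref{main}. We use ladder system compacta, as in Pol \cite{pol}. Let $S$ be a set of countable limit ordinals, and for each $\delta\in S$ fix a cofinal set $\eta_\delta\subset\delta$ of order type $\omega$. In $(\omega_1\times\{0\})\cup(S\times\{1\})$, let the points $\pair{\alpha,0}$ be isolated, and let the basic neighborhoods of $\pair{\delta,1}$ consist of this point and a cofinite part of $\eta_\delta\times\{0\}$. Let $X_S$ be the compactification of this space by one point $\infty$.

\begin{ex}\label{ladder}
$U(X_S)$ is normal if and only if $\omega_1\setminus S$ is stationary. If $S$ is stationary, then $X_S$ is not a Corson compactum. So there is a compactum that is not Corson and has a normal countable uniform power.
\end{ex}
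\begin{proof}
For $\beta<\omega_1$, let $X_S^\beta$ consist of $\infty$ and the points $\pair{\alpha,i}\in X_S$ with $\alpha<\beta$. Neighborhoods of $\infty$ are co-countable. So for each finite $e\subset X_S\cup C(X_S)$ there is a least $\beta(e)<\omega_1$ such that $e\cap X_S\subset X_S^{\beta(e)}$ and each $f\in e$ equals $f(\infty)$ outside $X_S^{\beta(e)}$. Let $F_0(e)$ consist of $X_S^{\beta(e)+1}$ and finitely many functions that separate the points of $e\cap X_S$.

For a countable $F_0$-closed $N$, let $\delta=\delta(N)$ be the supremum of the ordinals $\beta(e)$ with $e\in[N]^{<\omega}$. It is a limit ordinal, and $N\cap X_S=X_S^\delta$. If $\delta\notin S$, then $X_S^\delta$ is closed and $N$ is faithful. If $\delta\in S$, then $\pair{\delta,1}$ and $\infty$ are points of $\cl{N\cap X_S}$ that no function in $N$ separates. Thus $N$ is faithful if and only if $\delta(N)\notin S$.

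Let $F$ be any operation. A continuous increasing $\omega_1$-chain of countable sets that are closed under $F$ and $F_0$, and whose union contains $X_S$, realizes a club of values $\delta(N)$. Hence $X_S$ is stationarily Corson if $\omega_1\setminus S$ is stationary. By Lemma \ref{corson}, it also follows that $X_S$ is not Corson if $S$ is stationary.

Finally, suppose that $S$ contains a club $C$. Let $F(e)=F_0(e)\cup X_S^{\gamma+1}$, where $\gamma=\min(C\setminus\beta(e))$. Every countable $F$-closed $N$ has $\delta(N)\in C$, so it is not faithful. Now apply Theorem \ref{main}.
\end{proof}

Unlike the class of Corson compacta, the class in Theorem \ref{main} is not closed under finite products.

\begin{ex}
There are compact spaces $X_0$ and $X_1$ such that $U(X_0)$ and $U(X_1)$ are normal but $U(X_0\times X_1)$ is not.
\end{ex}
\begin{proof}
Split the countable limit ordinals into stationary sets $S$ and $T$, and take $X_0=X_S$ and $X_1=X_T$. Both uniform powers are normal by Example \ref{ladder}. For a finite set $e$ of points of, and functions on, $X_S\times X_T$, choose $\beta=\beta(e)$ as follows. The points of $e$ lie in $X_S^\beta\times X_T^\beta$, and for each $f\in e$ the functions $f(\cdot,\infty)$ and $f(\infty,\cdot)$ equal $f(\infty,\infty)$ outside $X_S^\beta$ and $X_T^\beta$, respectively. Let $F(e)=X_S^{\beta+1}\times X_T^{\beta+1}$.

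If $N$ is countable and $F$-closed, then $\delta=\sup\{\beta(e):e\in[N]^{<\omega}\}$ is a limit ordinal and $N$ contains $X_S^\delta\times X_T^\delta$. By symmetry assume that $\delta\in S$. Then $\pair{\pair{\delta,1},\infty}$ and $\pair{\infty,\infty}$ witness that $N$ is not faithful.
\end{proof}

In Theorem \ref{main}, countable paracompactness of $U(X)$ follows from normality. We have not been able to decide the converse.

\begin{ques}
Is there a compact space $X$ such that $U(X)$ is countably paracompact but not normal?
\end{ques}

\section{Paracompactness and uncountable powers}\label{sectpara}

We return to the other half of Williams's problem. The next theorem shows that the failure of paracompactness found by Hankins occurs for every non-metrizable compactum. It also settles normality for all uncountable exponents. Instances for particular spaces may appear in the dissertations of Bell and Hankins described in \cite{nyikos}, which we have not seen.

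\begin{thm}\label{metrizable}
Let $X$ be a compact space and let $\kappa$ be an uncountable cardinal. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ is metrizable.
\item[(b)] $U(X)$ is paracompact.
\item[(c)] $U_\kappa(X)$ is normal.
\end{itemize}
\end{thm}
\begin{proof}
If $X$ is metrizable, so are its uniform powers. Suppose that $X$ is not metrizable and that (b) or (c) holds. In either case $U(X)$ is normal. By Lemma \ref{monolithic}(a), closures of countable subsets of $X$ are metrizable, so $X$ is not separable.

\vskip6pt
\noindent{\it Case 1: $U(X)$ is paracompact.}
\vskip6pt
By Lemma \ref{basic}(c), $C({}^\omega2,X)$ is paracompact. The locally constant maps form a dense $\sigma$-compact subset of this space, so it is Lindel\"of by \cite[5.1.25]{eng}. Since $X$ is not separable, the open sets
$$
O_a=\{y\in C({}^\omega2,X):a\notin\ran y\}\qquad(a\in X)
$$
form a cover. Let $D\subset X$ be a countable set such that the $O_a$ with $a\in D$ still form a cover. As $\cl{D}$ is compact and metrizable, some $y\in C({}^\omega2,X)$ has range $\cl{D}$. This $y$ lies in no $O_a$ with $a\in D$, a contradiction.

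\vskip6pt
\noindent{\it Case 2: $U_\kappa(X)$ is normal.}
\vskip6pt
Recursively choose $a_\alpha\in X\setminus\cl{\{a_\beta:\beta<\alpha\}}$ for $\alpha<\omega_1$. The subspace $D=\{a_\alpha:\alpha<\omega_1\}$ is not separable. But $|D|\leq\kappa$, so by Lemma \ref{monolithic}(a) it lies in a compact metrizable space. This is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bandlow} I. Bandlow, \emph{A characterization of Corson-compact spaces}, Comment. Math. Univ. Carolin. 32 (1991), 545--550.

\bibitem{bell-box} J. R. Bell, \emph{The uniform box product}, Proc. Amer. Math. Soc. 142 (2014), 2161--2171.

\bibitem{bell-game} J. R. Bell, \emph{An infinite game with topological consequences}, Topology Appl. 175 (2014), 1--14.

\bibitem{clontz-gruenhage} S. Clontz and G. Gruenhage, \emph{Proximal compact spaces are Corson compact}, Topology Appl. 173 (2014), 1--8.

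\bibitem{eng} R. Engelking, \emph{General Topology}, revised edition, Heldermann, Berlin, 1989.

\bibitem{hs-wijsman} R. Hern\'andez-Guti\'errez and P. J. Szeptycki, \emph{Wijsman hyperspaces of non-separable metric spaces}, arXiv:1312.1705.

\bibitem{hs-unif} R. Hern\'andez-Guti\'errez and P. J. Szeptycki, \emph{Uniform powers of compacta and the proximal game}, arXiv:1409.4844.

\bibitem{michael} E. Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. 69 (1963), 375--376.

\bibitem{morita} K. Morita, \emph{Products of normal spaces with metric spaces}, Math. Ann. 154 (1964), 365--382.

\bibitem{nyikos} P. Nyikos, \emph{Fr\'echet uniform box products}, manuscript, \texttt{people.math.sc.edu/nyikos/fbox.pdf}.

\bibitem{pol} R. Pol, \emph{A function space $C(X)$ which is weakly Lindel\"of but not weakly compactly generated}, Studia Math. 64 (1979), 279--285.

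\bibitem{stone} A. H. Stone, \emph{Paracompactness and product spaces}, Bull. Amer. Math. Soc. 54 (1948), 977--982.

\end{thebibliography}

\end{document}
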